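\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}

\title{Algebraic independence of the energy levels\\ of the Lieb--Liniger gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let
\[
 H(c)=-\sum_{j=1}^N\partial_{x_j}^2+2c\sum_{i<j}\delta(x_i-x_j)
\]
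be the Hamiltonian of $N$ bosons with contact interaction, on a ring or
in a box with hard walls. We determine all algebraic relations among its
eigenvalues, for every $N$ and every real coupling $c$ outside one
countable set. In the box, with $N=3$ or $N\ge5$, the eigenvalues are
simple and algebraically independent. For $N=4$ the only relations are
threefold degeneracies caused by triality. On the ring the only relations
come from reflection and Galilean invariance. Apart from these exceptions,
von Neumann's nonresonance condition therefore holds to every order,
although the model is integrable and has a single parameter. For repulsive
couplings outside a set of Hausdorff dimension zero we also prove polynomial
lower bounds for integer combinations of levels. They give the standard
equilibration bound for all states of finite energy, with a power rate in time.
\end{abstract}

\medskip
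\noindent\textbf{Keywords.}
Lieb--Liniger model; Bethe equations; nonresonance; algebraic independence;
monodromy; equilibration.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
82B23, 81Q10, 11J81, 82C10.

\tableofcontents

\section{Introduction}
We study the operator
\begin{equation}\label{eq:H}
 H(c)=-\sum_{j=1}^N\partial_{x_j}^2+2c\sum_{i<j}\delta(x_i-x_j),
 \qquad c\in\R,
\end{equation}
on symmetric functions of $N\ge2$ variables. The particles move either on
the \emph{ring} $\R/2\pi\Z$ or in the \emph{box} $(0,\pi)$ with Dirichlet
conditions. Other lengths reduce to these by scaling.

This is the basic model of a one-dimensional Bose gas, and it is realized
in relaxation experiments with cold atoms \cite{KWW}. Lieb and Liniger
\cite{LL} solved it on the ring by the Bethe ansatz, and Gaudin
\cite{Gaudin} solved it in the box. Yang and Yang \cite{YY} showed by
convexity that the Bethe equations are uniquely solvable for $c>0$.
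Dorlas \cite{Dorlas} proved completeness on the ring. Extensions to
root systems are given in \cite{EOS,Emsiz}.

The long-time behavior of an isolated quantum system depends on the
arithmetic of its spectrum. In his ergodic theorem, von Neumann \cite{vN}
assumed that no two energy differences coincide. The same
\emph{nonresonance condition} underlies the equilibration theorems of
Reimann \cite{Reimann} and of Linden, Popescu, Short and Winter
\cite{LPSW}; see the review \cite{GE}. Estimates on finite time intervals
need information on how close two differences can be \cite{SF}. The full
statistics of temporal fluctuations require nonresonance of every order
\cite{Mark}. For a given interacting model these conditions are usually
assumed.

They have been proved for generic members of families with many
parameters. Examples are Dirichlet Laplacians on generic domains \cite{PS},
Laplacians of generic metrics \cite{FHL}, and generic local spin
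Hamiltonians, for which Huang and Harrow \cite{HH} obtained nondegenerate
gaps. Shiraishi and Tasaki \cite{ST} proved simplicity of the spectrum
for certain free fermion chains of prime length. The closest earlier result
that we know is due to Rudnick and Wigman \cite{RW}. They showed that the
desymmetrized Robin spectrum of the equilateral triangle is simple for small
Robin parameter. That eigenvalue problem describes the relative motion of
three particles on the ring.

The family \eqref{eq:H} is much more rigid than the generic families above.
It has one parameter, it is integrable for every value of that parameter,
and its spectrum consists of integers both at $c=0$ and at $c=\infty$.
To our knowledge, neither nonresonance nor the absence of accidental
degeneracies has been established for general $N$. We settle both questions
outside a countable set of couplings.

The eigenvalues are indexed by \emph{labels} $I=(I_1<\dots<I_N)$.
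In the box the $I_j$ are positive integers. On the ring
$I_j\in\Z+\frac{N+1}2$, and we put
\[
 P(I)=\sum_jI_j,\qquad d(I)=(I_2-I_1,\dots,I_N-I_{N-1}).
\]
These are the total momentum and the \emph{gap sequence}.
Proposition~\ref{prop:spectrum} attaches to each label a real-analytic
function $E_I$ on $\R$, with $E_I(c)\to|I|^2$ as $c\to+\infty$. The numbers
$E_I(c)$ list the eigenvalues of $H(c)$ with multiplicity.

\begin{theorem}[Relations among the levels]\label{thm:main}
There is a countable set $\cC\subset\R$, independent of $N$, such that the
following holds for every $c\in\R\setminus\cC$.
\begin{enumerate}
\item[(a)] In the box with $N=3$ or $N\ge5$, the eigenvalues of $H(c)$ are
simple and algebraically independent over $\Q(\pi,c)$.
\item[(b)] In the box with $N=4$, the distinct eigenvalues are algebraically
independent over $\Q(\pi,c)$. The eigenvalue $E_I(c)$ has multiplicity three
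if $I_2-I_1$, $I_2+I_1$, $I_4-I_3$ are distinct and have the same parity.
Otherwise it is simple.
\item[(c)] On the ring, $E_I(c)-P(I)^2/N$ depends only on $d(I)$ up to
reversal. The values belonging to different such classes are algebraically
independent over $\Q(\pi,c)$. In particular, in a sector of momentum $P$
with $2P\notin N\Z$, the eigenvalues are simple and algebraically independent.
\end{enumerate}
\end{theorem}

By a \emph{regular case} we mean either the box with $N=3$ or $N\ge5$, or
a momentum sector of the ring with $2P\notin N\Z$. In a regular case we
write $\lambda_1,\lambda_2,\dots$ for the eigenvalues and $\phi_n$ for
normalized eigenfunctions.

\begin{theorem}[Diophantine bounds]\label{thm:dioph}
There is a set $\cC'\subset(0,\infty)$ of Hausdorff dimension zero with the
following property. Let $c\in(0,\infty)\setminus\cC'$, fix a regular case,
and let $r\ge1$. Then there are $\gamma,\tau>0$ such that
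\begin{equation}\label{eq:dioph}
 \Bigl|\sum_{i=1}^ra_i\lambda_{n_i}\Bigr|
 \ge\gamma\bigl(|a|+\max_i\lambda_{n_i}\bigr)^{-\tau}
\end{equation}
for all distinct $n_1,\dots,n_r$ and all $a\in\Z^r\setminus\{0\}$.
\end{theorem}

\begin{corollary}[Equilibration]\label{cor:equil}
In the setting of Theorem~\ref{thm:dioph}, let $\psi$ be a unit vector and
put $p_n=|\ip{\phi_n}{\psi}|^2$. Assume $\sum_np_n\lambda_n\le W$, and write
$\psi_t=e^{-itH(c)}\psi$. For every bounded operator $A$ and every $T\ge1$,
\[
 \frac1T\int_0^T\Bigl|\ip{\psi_t}{A\psi_t}-\sum_np_n\ip{\phi_n}{A\phi_n}\Bigr|^2dt
 \le\|A\|^2\Bigl(\sum_np_n^2+CT^{-\beta}\Bigr).
\]
Here $\beta>0$ depends only on $c$ and the regular case, and $C$ depends
also on $W$.
\end{corollary}

\begin{remark}[Scope of the results]
Some couplings must be excluded, since a nonconstant level takes rational
values on a dense set of $c$. Our proof does not certify any prescribed
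value of $c$, and it gives no control of $\gamma,\tau,\beta$ as $N\to\infty$.
The smallest threefold degeneracy in (b) is formed by the labels $(1,2,3,8)$,
$(2,3,4,7)$ and $(1,4,5,6)$. It is present for every $c$. The remaining case,
two particles in the box, is separable and is described in Remark~\ref{rem:two}.
\end{remark}

The proof creates the parameters that the model lacks. The constant $1/\pi$
appears in the Bethe equations, and all Taylor coefficients at $c=\infty$
are polynomials in it with rational coefficients. Because $\pi$ is
transcendental, a relation among the levels survives when $1/\pi$ is
replaced by a variable $\kappa$. Expanding in $\kappa$ produces polynomials
in arctangents. The monodromy of these arctangents then shows that the
relation also survives certain continuous deformations of the labels.
That continuation in the coupling shifts the labels is known from the work
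of Yonezawa, Tanaka and Cheon on quantum holonomy \cite{YTC}.

At first the deformations move several labels together, because different
labels can share a gap. We iterate the construction until it stabilizes.
The iteration is a color refinement on Dynkin diagrams, and color refinement
distinguishes nonisomorphic trees \cite{IL}. In the end each label can be
moved while the others stay fixed, which no nontrivial relation allows.
The Diophantine bounds then follow from a transcendence measure for $\pi$
and the \L ojasiewicz inequality. The use of subanalytic geometry for small
divisors follows Delort and Szeftel \cite{DS}.

Section~2 sets up the Bethe equations and identifies the spectrum.
Section~3 proves the independence of the Bethe roots and
Theorem~\ref{thm:main}. Section~4 proves Theorem~\ref{thm:dioph} and
Corollary~\ref{cor:equil}. Appendix~\ref{app} states the external results
used in Section~4.

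\section{Preliminaries}
\subsection{The operator and its eigenvalue branches}
We define $H(c)$ by the quadratic form
\[
 \int|\nabla\psi|^2+2c\sum_{i<j}\int_{x_i=x_j}|\psi|^2
\]
on symmetric functions in $H^1$ for the ring and in $H^1_0$ for the box.
By the trace inequality, the second term is form-bounded with relative
bound zero. So $H(c)$ is a self-adjoint holomorphic family of type (B)
with compact resolvent. By \cite[Chapter~VII, \S\S3.5 and 4.8]{Kato}, there
are countably many real-analytic functions on $\R$, called \emph{branches},
which list its eigenvalues with multiplicity. The same holds in each
momentum sector of the ring.

\subsection{Bethe equations for a root system}
Let $R$ be a simply laced root system spanning a Euclidean space $V$, with
all roots of squared length $2$. Fix positive roots $R^+$ and simple roots
$\Delta$, and put $\rho=\frac12\sum_{\alpha\in R^+}\alpha$. We use three
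standard facts. The number $\ip\alpha\rho$ is the height of $\alpha$.
Two distinct simple roots have inner product $-1$ if they are adjacent in
the Dynkin diagram, and $0$ otherwise. If $R$ is irreducible, its diagram is
a tree.

For $x\in V$ and $g,\kappa\ge0$ consider the equation
\begin{equation}\label{eq:Bethe}
 k=x-\kappa\sum_{\alpha\in R^+}\alpha\,\arctan\bigl(g\ip\alpha k\bigr),
 \qquad k\in V.
\end{equation}
As coordinates on $V$ we always use the functions $\ip\alpha\cdot$,
$\alpha\in\Delta$. In these coordinates the roots are integer vectors, and
$|k|^2$ is a quadratic form with rational coefficients.

\begin{lemma}\label{lem:K}
Equation \eqref{eq:Bethe} has a unique solution $k=K(x,g,\kappa)$.
\begin{enumerate}
\item[(i)] $K$ is real analytic on a neighborhood of $V\times[0,\infty)^2$.
\item[(ii)] Its Taylor coefficients in $g$ at $g=0$ are polynomials in
$(x,\kappa)$ with rational coefficients.
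\item[(iii)] If $\ip\alpha{x-\rho}\ge0$ for all $\alpha\in R^+$, then
$K(x,g,1/\pi)\to x-\rho$ as $g\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
As in \cite{YY}, solutions are the critical points of
\[
 S(k)=\tfrac12|k-x|^2+\kappa\sum_{\alpha\in R^+}\int_0^{\ip\alpha k}\arctan(gs)\,ds.
\]
The Hessian of $S$ is at least the identity. This gives existence and
uniqueness, and (i) follows from the implicit function theorem. Substituting
the Taylor series of $\arctan$ determines the coefficients in $g$
recursively and proves (ii).

For $\kappa=1/\pi$ and $g\to\infty$, the function $S$ converges locally
uniformly to the strictly convex function
$\frac12|k-x|^2+\frac12\sum_{\alpha}|\ip\alpha k|$. Under the hypothesis of
(iii), the vector $k-x+\rho=0$ is a subgradient of this function at
$k=x-\rho$. So that point is its minimizer. Since $|K-x|$ is bounded,
(iii) follows.
\end{proof}

The physical equations have $g=1/c$ and $\kappa=1/\pi$. We write
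\[
 \cE_{R,x}(g)=|K(x,g,1/\pi)|^2 .
\]
For the ring, take $R=A_{N-1}$ with positive roots $e_l-e_j$, $l>j$, in the
hyperplane of vectors with zero sum. Let $x(I)$ be the orthogonal projection
of $I$ to this hyperplane. For the box, take $R=D_N$ in $\R^N$, with positive
roots $e_l\pm e_j$, $l>j$, and let $x(I)=I$. The simple roots of $D_N$ are
$e_2+e_1$ and the $e_{j+1}-e_j$, and $\rho=(0,1,\dots,N-1)$.

\subsection{Identification of the spectrum}
\begin{proposition}\label{prop:spectrum}
The branches can be indexed by the labels in such a way that, for $c>0$,
\begin{equation}\label{eq:levels}
 E_I(c)=\begin{cases}
 P(I)^2/N+\cE_{A_{N-1},x(I)}(1/c)&\text{on the ring},\\
 \cE_{D_N,I}(1/c)&\text{in the box}.
 \end{cases}
\end{equation}
On the ring, $E_I$ belongs to the sector of momentum $P(I)$.
\end{proposition}
\begin{proof}
Call the right-hand sides of \eqref{eq:levels} Bethe energies. Together with
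the branches they form a countable family of analytic functions on
$(0,\infty)$. Outside a countable set of $c$, two members of this family
agree at $c$ only if they are identical. We call such $c$ separating.

On the ring, Dorlas \cite{Dorlas} proved that for $c>0$ the Bethe
eigenfunctions form an orthogonal basis indexed by the labels. The function
with label $I$ has energy $\sum k_j^2$ and momentum $\sum k_j$, where
\[
 k_j=I_j-\frac1\pi\sum_l\arctan\frac{k_j-k_l}c .
\]
Summing over $j$ gives $\sum k_j=P(I)$, and projecting gives \eqref{eq:Bethe}.
Comparison with the branches at one separating $c$ proves the claim. For the
box we give the argument in full.

\medskip\noindent\textit{Step 1: eigenfunctions.}
Let $g=1/c$ and $k=K(I,g,1/\pi)$. On the simplex $0\le x_1\le\dots\le x_N\le\pi$
consider Gaudin's function
\[
 \psi_I=\prod_{\beta\in R^+}(1+g\partial_\beta)\,\det(\sin k_jx_l)_{j,l},
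 \qquad \partial_\beta=\ip\beta\nabla .
\]
It satisfies $-\sum_j\partial_{x_j}^2\psi_I=|k|^2\psi_I$. We check the boundary
conditions.

For $\alpha=e_{j+1}-e_j$, the exchange of $x_j$ and $x_{j+1}$ permutes
$R^+\setminus\{\alpha\}$. Hence $(1-g\partial_\alpha)\psi_I$ is odd under this
exchange. This gives the contact condition $\partial_\alpha\psi_I=c\psi_I$ on
$x_j=x_{j+1}$. The map $x_1\mapsto-x_1$ permutes $R^+$, so $\psi_I$ vanishes
at $x_1=0$.

For the last wall, expand the determinant in plane waves $e^{i\ip px}$,
where $p$ is a signed permutation of $k$. The two waves related by
$p_N\mapsto-p_N$ cancel on $x_N=\pi$ if
\[
 e^{i\pi p_N}\prod_{j<N}\bigl(1+ig(p_N-p_j)\bigr)\bigl(1+ig(p_N+p_j)\bigr)\in\R .
\]
If $p_N=\pm k_l$, then \eqref{eq:Bethe} says that the argument of this number
is $\pm\pi I_l$. By Green's formula, the symmetric extension of $\psi_I$
therefore solves $H(c)\psi_I=|k|^2\psi_I$.

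\medskip\noindent\textit{Step 2: an injection from labels to branches.}
As $c\to\infty$, the functions $\psi_I$ converge uniformly to
$\det(\sin I_jx_l)$. These limits are nonzero and mutually orthogonal.
A given function $E$ is the Bethe energy of a finite number $m$ of labels,
because its limit at infinity equals $|I|^2$. For large $c$, the corresponding
$m$ eigenfunctions are linearly independent. Taking $c$ large and separating,
we find at least $m$ branches identical to $E$. So there is an injection from
labels to branches for which \eqref{eq:levels} holds.

\medskip\noindent\textit{Step 3: surjectivity.}
The map $I\mapsto n=I-\rho$ is a bijection from the labels onto the integer
vectors with $1\le n_1\le\dots\le n_N$. The eigenvalues of $H(0)$ are the
numbers $|n|^2$. By Lemma~\ref{lem:K}(iii), the branch assigned to $I$ has
the value $|n|^2$ at $c=0$. For each such value we thus have an injection
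between two finite sets of equal size. It is a bijection.
\end{proof}

\section{Independence of the Bethe roots}
A \emph{weighted diagram} is a pair $D=(R,x)$ in which $R$ is irreducible and
simply laced, and the \emph{weights} $\ip\alpha x$, $\alpha\in\Delta$, are
positive integers. An isomorphism of weighted diagrams is an isomorphism of
the Dynkin diagrams that preserves the weights. It extends to an isometry
which preserves the positive roots and $x$. By uniqueness in
Lemma~\ref{lem:K}, this isometry commutes with $K$. In particular
$\cE_D=\cE_{R,x}$ depends only on the isomorphism class of $D$.

Let $F_D\subset V$ be the subspace fixed by all automorphisms of $D$.
It contains $x$ and $K(x,g,\kappa)$. The next proposition says that these are
the only constraints on the Bethe roots.

\begin{proposition}\label{prop:key}
Let $D_i=(R_i,x_i)$, $1\le i\le r$, be pairwise nonisomorphic weighted
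diagrams, with solution maps $K_i$. Let $G(\kappa,g,k_1,\dots,k_r)$ be a
polynomial with rational coefficients such that
\begin{equation}\label{eq:relation}
 G\bigl(1/\pi,\,g,\,K_1(x_1,g,1/\pi),\dots,K_r(x_r,g,1/\pi)\bigr)=0
 \qquad\text{for all }g>0.
\end{equation}
Then $G$ vanishes on $\R^2\times F_{D_1}\times\dots\times F_{D_r}$.
\end{proposition}

The next three subsections contain the proof. For $\xi_i\in V_i$ put
\[
 \Gamma(\xi_1,\dots,\xi_r;g,\kappa)
 =G\bigl(\kappa,g,K_1(\xi_1,g,\kappa),\dots,K_r(\xi_r,g,\kappa)\bigr).
\]
This function is real analytic on a neighborhood of
$\prod_iV_i\times[0,\infty)^2$. A \emph{family} is a tuple of affine maps
$x_i(\cdot):\R^p\to V_i$, for some $p\ge0$, with $x_i(0)=x_i$. We call it
\emph{admissible} if
\[
 \Gamma\bigl(x_1(u),\dots,x_r(u);g,\kappa\bigr)=0
 \qquad\text{for all }u\in\R^p\text{ and }g,\kappa\ge0 .
\]

\subsection{Replacing $1/\pi$ by a variable}
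\begin{lemma}\label{lem:pi}
The constant family, with $p=0$, is admissible.
\end{lemma}
\begin{proof}
The weights are integers. By Lemma~\ref{lem:K}(ii), each Taylor coefficient of
$\Gamma(x_1,\dots,x_r;g,\kappa)$ at $g=0$ is a polynomial in $\kappa$ with
rational coefficients. By \eqref{eq:relation} it vanishes at $\kappa=1/\pi$.
Since $\pi$ is transcendental, it is the zero polynomial. Analyticity in $g$
finishes the proof.
\end{proof}

\subsection{Deformation of the labels}
Given a family, assign to each pair $(i,\alpha)$ with $\alpha\in R_i^+$ the
affine function
\[
 y_{i,\alpha}(u)=\ip\alpha{x_i(u)} .
\]
We call this function the \emph{color} of the pair. Let $Y$ be the finite set
of colors. Every color is positive at $u=0$. For $y\in Y$ define
\[
 v_{i,y}=\sum_{\alpha\in R_i^+:\ y_{i,\alpha}=y}\alpha\ \in V_i ,
\]
an empty sum being zero.

\begin{lemma}\label{lem:extend}
If the family $x_i(u)$ is admissible, then so is the family
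\begin{equation}\label{eq:extend}
 x_i(u,s)=x_i(u)+\sum_{y\in Y}s_y\,v_{i,y},\qquad (u,s)\in\R^p\times\R^Y .
\end{equation}
\end{lemma}
\begin{proof}
\noindent\textit{Step 1: expansion in $\kappa$.}
Introduce real variables $T=(T_y)_{y\in Y}$, and set
\[
 \xi_i=x_i(u)-\kappa\sum_{y\in Y}\bigl(T_y-\arctan(g\,y(u))\bigr)v_{i,y},
 \qquad h_i=K_i(\xi_i,g,\kappa)-x_i(u).
\]
Equation \eqref{eq:Bethe} for $K_i(\xi_i,g,\kappa)$ becomes
\[
 h_i=-\kappa\sum_{\alpha\in R_i^+}\alpha\Bigl[T_{y_{i,\alpha}}
 +\arctan\bigl(g\,y_{i,\alpha}(u)+g\ip\alpha{h_i}\bigr)
 -\arctan\bigl(g\,y_{i,\alpha}(u)\bigr)\Bigr].
\]
The difference of arctangents is a power series in $\ip\alpha{h_i}$ without
constant term. Its coefficients involve only derivatives of $\arctan$, so
they are rational in $(u,g)$, with powers of $1+g^2y_{i,\alpha}(u)^2$ as
denominators. Solving recursively for the Taylor coefficients of $h_i$ at
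$\kappa=0$, we obtain an expansion
\begin{equation}\label{eq:expansion}
 \Gamma(\xi_1,\dots,\xi_r;g,\kappa)=\sum_{e\ge0}\kappa^e\,G_e(u,g,T).
\end{equation}
Each $G_e$ is a polynomial in $T$. Its coefficients are rational functions
of $(u,g)$ without real poles.

For $T_y=\arctan(g\,y(u))$ we have $\xi_i=x_i(u)$. Admissibility therefore gives
\begin{equation}\label{eq:Ge}
 G_e\bigl(u,g,(\arctan(g\,y(u)))_{y\in Y}\bigr)=0\qquad\text{for all }e .
\end{equation}

\medskip\noindent\textit{Step 2: monodromy.}
Fix $u$ near $0$ such that the numbers $y(u)$, $y\in Y$, are positive and
pairwise distinct. Such $u$ are dense near $0$, because the colors are
distinct affine functions. The branch points $\pm i/y(u)$ of the arctangents
in the $g$-plane are then all different. Continuation around $i/y(u)$ changes
$\arctan(g\,y(u))$ by $\pm\pi$. It leaves the other arctangents and the
rational coefficients unchanged. Thus \eqref{eq:Ge} remains true after any
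vector of $\pi\Z^Y$ is added to the last argument. A polynomial that vanishes
on a translate of this lattice is zero. So $G_e(u,g,\cdot)=0$ for these $u$,
and hence for all $u$.

\medskip\noindent\textit{Step 3: conclusion.}
For fixed $u,g,T$, the left-hand side of \eqref{eq:expansion} is analytic in
$\kappa\in[0,\infty)$ and has zero Taylor series. It therefore vanishes for all
$\kappa\ge0$. Given $\kappa>0$ and $s$, choose
$T_y=\arctan(g\,y(u))-s_y/\kappa$. Then $\xi_i=x_i(u,s)$, as required.
The case $\kappa=0$ follows by continuity.
\end{proof}

\subsection{Separation of the diagrams}
The number of colors is at most $\sum_i|R_i^+|$. By Lemma~\ref{lem:pi} we can
therefore choose an admissible family with the largest possible number of
colors. We fix it from now on.

In the extended family \eqref{eq:extend}, the pair $(i,\alpha)$ has the color
\[
 y_{i,\alpha}(u)+\sum_{y\in Y}s_y\ip\alpha{v_{i,y}} .
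\]
Setting $s=0$ shows that pairs of different colors keep different colors.
By maximality, pairs of equal colors keep equal colors. Hence
\begin{equation}\label{eq:stable}
 y_{i,\alpha}=y_{j,\beta}\quad\Longrightarrow\quad
 \ip\alpha{v_{i,y}}=\ip\beta{v_{j,y}}\quad\text{for every }y\in Y .
\end{equation}

\begin{lemma}\label{lem:tree}
Let $\alpha\in\Delta_i$ and $\beta\in R_j^+$ have the same color. Then $\beta$
is simple, $i=j$, and some automorphism of $D_i$ maps $\alpha$ to $\beta$.
\end{lemma}
\begin{proof}
We have $\sum_yv_{i,y}=2\rho_i$. Summing \eqref{eq:stable} over $y$ shows that
roots of the same color have the same height. In particular, a color carried
by one simple root is carried only by simple roots.

Let $y$ be such a color, and let $\alpha'\in\Delta_i$. Then
\[
 \ip{\alpha'}{v_{i,y}}=2\cdot\mathbf 1_{\{y_{i,\alpha'}=y\}}
 -\#\{\text{neighbors of }\alpha'\text{ with color }y\},
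\]
and the same formula holds in $\Delta_j$. By \eqref{eq:stable}, two simple
roots of the same color have equally many neighbors of each color.

Root the two Dynkin trees at $\alpha$ and $\beta$, and match $\alpha$ with
$\beta$. Suppose that the vertices up to depth $n$ have been matched
bijectively, preserving colors and parents. Two matched vertices of depth $n$
have the same multiset of neighbor colors. If $n\ge1$, their parents also have
the same color. So their children can be matched with colors preserved.
Induction on $n$ gives a color-preserving isomorphism of the two trees.

The value of a color at $u=0$ is the weight of the vertex. The isomorphism is
therefore one of weighted diagrams. Since the $D_i$ are pairwise
nonisomorphic, $i=j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $Y_i$ be the set of colors of the simple roots of $R_i$.
By Lemma~\ref{lem:tree}, $v_{j,y}=0$ for $y\in Y_i$ and $j\ne i$. The same lemma
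shows that each orbit of the automorphism group of $D_i$ on $\Delta_i$ is a
union of color classes. The orbit sums span $F_{D_i}$. Hence
\[
 F_{D_i}\subset\operatorname{span}\{v_{i,y}:y\in Y_i\}.
\]
Now take $u=0$ in \eqref{eq:extend}, and let $s_y$ vary for
$y\in Y_1\cup\dots\cup Y_r$. This moves each $x_i$ through all of $F_{D_i}$,
independently of the others. By Lemma~\ref{lem:extend},
\[
 \Gamma(\xi_1,\dots,\xi_r;g,\kappa)=0\qquad
 \text{for all }\xi_i\in F_{D_i}\text{ and }g,\kappa\ge0 .
\]
The map $K_i(\cdot,g,\kappa)$ has the inverse
$k\mapsto k+\kappa\sum_\alpha\alpha\arctan(g\ip\alpha k)$. Both maps commute
with the automorphisms of $D_i$, so they are bijections of $F_{D_i}$.
Thus the polynomial $G$ vanishes on $[0,\infty)^2\times\prod_iF_{D_i}$, and
therefore on $\R^2\times\prod_iF_{D_i}$.
\end{proof}

\begin{corollary}\label{cor:functions}
Let $D_1,\dots,D_r$ be pairwise nonisomorphic, and let
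$Q\in\Q[t,c,X_1,\dots,X_r]$ be nonzero. Then
$Q(\pi,c,\cE_{D_1}(1/c),\dots,\cE_{D_r}(1/c))$ does not vanish identically for $c>0$.
\end{corollary}
\begin{proof}
Suppose that it does. For large $n$,
\[
 G=(\kappa g)^n\,Q(1/\kappa,1/g,|k_1|^2,\dots,|k_r|^2)
\]
is a polynomial with rational coefficients that satisfies \eqref{eq:relation}.
Each $F_{D_i}$ is nonzero, so $|k_i|^2$ takes every nonnegative value on it.
Proposition~\ref{prop:key} now gives $Q=0$, a contradiction.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:spectrum}, every function $\cE_D(1/c)$ that occurs in
\eqref{eq:levels} extends analytically to $c\in\R$. For each finite set of
pairwise nonisomorphic such diagrams and each nonzero $Q$, the function in
Corollary~\ref{cor:functions} has only countably many real zeros. Let $\cC$ be
the union of these countably many zero sets. For $c\notin\cC$, the values
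belonging to nonisomorphic diagrams are algebraically independent over
$\Q(\pi,c)$. Isomorphic diagrams give equal values. It remains to decide
which labels give isomorphic diagrams.

\medskip\noindent\textit{The box.}
The weights are $I_2+I_1$ and the gaps $I_{j+1}-I_j$. They determine $I$.
For $N=3$ or $N\ge5$, the only nontrivial automorphism of the unweighted
diagram exchanges $e_2-e_1$ and $e_2+e_1$. Every label satisfies
$I_2-I_1<I_2+I_1$. Distinct labels therefore give nonisomorphic weighted
diagrams, which proves (a).

For $N=4$, the central vertex has weight $I_3-I_2$. The three outer vertices
have weights
\[
 (a,b,e)=(I_2-I_1,\ I_2+I_1,\ I_4-I_3),
\]
and they can be permuted arbitrarily. A triple of positive integers comes from
a label exactly when $a<b$ and $a\equiv b\pmod 2$. If the three entries are
distinct and have the same parity, three of their arrangements satisfy this
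condition. If they have the same parity and two are equal, $e$ must be the
repeated value. If the parities are mixed, $e$ must be the entry whose parity
differs from the other two. In the last two cases the arrangement is unique.
This proves (b).

\medskip\noindent\textit{The ring.}
The diagram is a path with weights $d(I)$, and its only possible nontrivial
symmetry is reversal. This proves the first two statements of (c). A label
is determined by $d(I)$ and $P(I)$. The labels with reversed gap sequence are
\[
 I'_j=m-I_{N+1-j},\qquad m\in\Z,
\]
and they have momentum $Nm-P(I)$. This can equal $P(I)$ only if
$2P(I)\in N\Z$. So if $2P\notin N\Z$, the labels of momentum $P$ give pairwise
nonisomorphic diagrams. Adding the rational number $P^2/N$ does not affect
algebraic independence.
\end{proof}

\begin{remark}\label{rem:two}
For two particles in the box, $D_2$ is the orthogonal sum of two copies of
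$A_1$. Hence $E_I=\varepsilon_a+\varepsilon_b$, where $a=I_2-I_1$, $b=I_2+I_1$,
and $\varepsilon_d$ is the energy of the diagram $A_1$ with weight $d$.
The $\varepsilon_d$ are internal energies of two particles on the ring, so they
are algebraically independent for $c\notin\cC$. The spectrum is then simple,
and all its relations follow from this additive formula.
\end{remark}

\section{Diophantine estimates}
\subsection{A uniform bound for combinations of levels}
Fix an irreducible simply laced root system $R$ and an integer $r\ge1$. Write
$z=(a_0,a_1,\dots,a_r,x_1,\dots,x_r)\in\R^M$, where each $x_i\in V$ is given by
its weights. Put $\langle z\rangle=(1+|z|^2)^{1/2}$ and
\[
 f(z,g)=a_0+\sum_{i=1}^ra_i\,\cE_{R,x_i}(g).
\]
Let $\mathcal Z$ be the set of $z\in\Z^M$ for which $f(z,\cdot)$ is not
identically zero.

\begin{proposition}\label{prop:dioph}
For every $g>0$ outside a set of Hausdorff dimension zero there are
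$\gamma,\tau>0$ such that $|f(z,g)|\ge\gamma\langle z\rangle^{-\tau}$ for all
$z\in\mathcal Z$.
\end{proposition}
\begin{proof}
It suffices to treat $g$ in a compact interval $J\subset(0,\infty)$ of
length $|J|\le1$. Constants may depend on $R$, $r$ and $J$.

\medskip\noindent\textit{Step 1: an arithmetic lower bound.}
By Lemma~\ref{lem:K}(ii), the Taylor coefficients of $f$ at $g=0$ have the form
$p_n(1/\pi,z)$ with $p_n\in\Q[\kappa,z]$. By the Hilbert basis theorem in
$\R[z]$, finitely many of them have the same common zeros as the whole sequence.
So for some $n_0$ the polynomial
\[
 B(z)=\sum_{n\le n_0}p_n(1/\pi,z)^2
\]
vanishes exactly when $f(z,\cdot)\equiv0$.

For $z\in\mathcal Z$, the number $B(z)$ is the value at $1/\pi$ of a nonzero
polynomial with rational coefficients. Its degree and its denominators are
bounded independently of $z$. Its coefficients are at most
$C\langle z\rangle^{C}$. Theorem~\ref{thm:Mahler} gives
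\begin{equation}\label{eq:B}
 B(z)\ge C^{-1}\langle z\rangle^{-C},\qquad z\in\mathcal Z .
\end{equation}

\medskip\noindent\textit{Step 2: sublevel sets.}
The function $\arctan$ is definable in $\R_{\rm an}$, in the sense of
Appendix~\ref{app}. Since \eqref{eq:Bethe} has a unique solution, $f$ is
definable as well. For $0\le\eta\le|J|$ let
\[
 \sigma(z,\eta)=\min_{J'}\ \max_{g\in J'}|f(z,g)| ,
\]
where $J'$ runs over the closed subintervals of $J$ of length $\eta$. This is a
continuous definable function on $\R^M\times[0,|J|]$.

If $\sigma(z,\eta)=0$ and $\eta>0$, then $f(z,\cdot)$ vanishes on an interval,
and so $B(z)=0$. Thus $\eta B(z)$ vanishes wherever $\sigma$ does.
Theorem~\ref{thm:omin}(ii) and \eqref{eq:B} give a constant $\theta$ with
\begin{equation}\label{eq:sigma}
 \sigma(z,\eta)\ge C^{-1}\bigl(\eta/\langle z\rangle\bigr)^{\theta},
 \qquad z\in\mathcal Z,\quad 0<\eta\le|J| .
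\end{equation}
The set
\[
 X(z,\eta)=\{g\in J:\ |f(z,g)|<\sigma(z,\eta)\}
\]
contains no closed interval of length $\eta$. By Theorem~\ref{thm:omin}(i) it
has at most $C$ components. It is therefore covered by $C$ intervals of
length $\eta$.

\medskip\noindent\textit{Step 3: the exceptional set.}
For an integer $L>M$ put $\eta_z=|J|\langle z\rangle^{-L}$. Let $X_L$ be the
set of $g$ that lie in $X(z,\eta_z)$ for infinitely many $z\in\mathcal Z$.
The series $\sum_z\eta_z^s$ converges for $s>M/L$, so $X_L$ has Hausdorff
dimension at most $M/L$. Hence $\bigcap_LX_L$ has dimension zero. Add to this
set the countably many zeros of the functions $f(z,\cdot)$, $z\in\mathcal Z$.

Any other $g\in J$ lies outside some $X_L$. By \eqref{eq:sigma}, the required
bound holds with $\tau=(L+1)\theta$ for all but finitely many $z$. The remaining
values $f(z,g)$ are nonzero, and they are absorbed by decreasing $\gamma$.
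\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dioph}]
Let $\cC'$ consist of $\cC\cap(0,\infty)$ and of the numbers $1/g$, where $g$ is
exceptional in Proposition~\ref{prop:dioph} for some $R$ and $r$. This set has
Hausdorff dimension zero.

By \eqref{eq:levels}, $N\sum_ia_i\lambda_{n_i}=f(z,1/c)$ for an integer vector
$z$. Its entries are the numbers $Na_i$, the weights of the labels, and a
constant $a_0$. Here $a_0=0$ in the box and $a_0=P^2\sum_ia_i$ on the ring.
In a regular case the diagrams of the labels are pairwise nonisomorphic, so
$z\in\mathcal Z$ by Corollary~\ref{cor:functions}.

Equation \eqref{eq:Bethe} gives $|K(x,g,1/\pi)-x|\le C$. Hence
$\langle z\rangle\le C(|a|+\max_i\lambda_{n_i})$, and \eqref{eq:dioph} follows
from Proposition~\ref{prop:dioph}.
\end{proof}

\subsection{Equilibration}
\begin{proof}[Proof of Corollary~\ref{cor:equil}]
We may assume $\|A\|=1$. Let $u(t)$ be the expression inside the absolute value.
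For $\Lambda\ge1$, let $u_\Lambda(t)$ be the same expression with $\psi$ replaced
by its projection to the eigenvalues $\lambda_n\le\Lambda$. The discarded part
of $\psi$ has norm at most $(W/\Lambda)^{1/2}$. Consequently
\[
 |u|\le2,\qquad|u_\Lambda|\le2,\qquad|u-u_\Lambda|\le3(W/\Lambda)^{1/2}.
\]
Put $\psi_n=\ip{\phi_n}{\psi}$ and $A_{mn}=\ip{\phi_m}{A\phi_n}$. Then
\[
 u_\Lambda(t)=\sum_{\substack{m\ne n\\ \lambda_m,\lambda_n\le\Lambda}}
 \overline{\psi_m}\,\psi_nA_{mn}\,e^{i(\lambda_m-\lambda_n)t}.
\]
As in \cite{Reimann,SF}, we expand $|u_\Lambda|^2$ and average over $[0,T]$.
The diagonal terms contribute at most
\[
 \sum_{m,n}p_mp_n|A_{mn}|^2\le\frac12\sum_{m,n}(p_m^2+p_n^2)|A_{mn}|^2\le\sum_np_n^2 .
\]
Every other term oscillates with a frequency
$\lambda_m-\lambda_n-\lambda_{m'}+\lambda_{n'}$, where $m\ne n$, $m'\ne n'$ and
$(m,n)\ne(m',n')$. This is a nontrivial integer combination of at most four
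levels. By Theorem~\ref{thm:dioph}, its modulus is at least
$C^{-1}\Lambda^{-\tau}$.

Since $H(c)\ge H(0)$, there are at most $C\Lambda^{N/2}$ levels below $\Lambda$.
By Cauchy--Schwarz, the coefficients of $u_\Lambda$ have absolute sum at most
$C\Lambda^{N/2}$. The oscillating terms thus contribute at most
$C\Lambda^{N+\tau}/T$. Altogether,
\[
 \frac1T\int_0^T|u|^2\,dt\le\sum_np_n^2+\frac{C\Lambda^{N+\tau}}T
 +12\Bigl(\frac W\Lambda\Bigr)^{1/2}.
\]
The choice $\Lambda=T^{1/(N+\tau+1/2)}$ proves the corollary with
$\beta=1/(2N+2\tau+1)$.
\end{proof}

\appendix
\section{Results from transcendence theory and subanalytic geometry}\label{app}
\begin{theorem}[Mahler \cite{Mahler}]\label{thm:Mahler}
For every $n\ge1$ there are $c_n,\mu_n>0$ such that $|p(\pi)|\ge c_nh^{-\mu_n}$
for every nonzero $p\in\Z[t]$ of degree at most $n$ whose coefficients have
modulus at most $h$.
\end{theorem}

Applying this to $t^np(1/t)$ gives a bound of the same form at $1/\pi$.

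The structure $\R_{\rm an}$ is the real field together with the restrictions to
cubes of functions analytic near those cubes. Its definable sets are the
globally subanalytic sets. Definability is preserved by composition, by
projection, and by taking maxima and minima. The function $\arctan$ is
definable on $\R$, because $\arctan t=\pm\frac\pi2-\arctan(1/t)$ for $\pm t\ge1$.
The structure is o-minimal and polynomially bounded; see \cite{vdDM}.

\begin{theorem}[{\cite[Section~4]{vdDM}}]\label{thm:omin}
\begin{enumerate}
\item[(i)] In a definable family of subsets of $\R$, the number of connected
components is uniformly bounded.
\item[(ii)] Let $\varphi$ and $\chi$ be continuous definable functions on a
closed definable set $S\subset\R^m$. If $\chi=0$ wherever $\varphi=0$, then
there are $C,\theta_1,\theta_2>0$ such that
\[
 |\chi(w)|^{\theta_1}\le C\,\langle w\rangle^{\theta_2}\,|\varphi(w)|,\qquad w\in S .
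\]
\end{enumerate}
\end{theorem}

For compact $S$, part (ii) is the \L ojasiewicz inequality. The general case
reduces to it as follows. Both functions grow at most polynomially. After
division by a high power of $\langle w\rangle$, they extend continuously by zero
to the one-point compactification of $S$. Stereographic projection identifies
this compactification with a compact definable set.

\end{document}
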